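\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the unavoidable subgraph theorem for prime graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Kim, Oum, and Seymour proved that a sufficiently large prime graph contains, up to complementation, a large member of one of seven families as an induced subgraph. We give a short, self-contained proof which uses Ramsey's theorem once. The vertex set is halved repeatedly, and the vertices that do the halving form a tree whose branches are chains. The resulting bound is doubly exponential, whereas that of Malliaris and Terry is at least triply exponential, and an example shows that two exponentials are needed. The same argument proves the infinite version of the theorem.
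\end{abstract}

\maketitle

\section{Introduction}

A theorem of Chudnovsky, Kim, Oum, and Seymour \cite{CKOS} lists the induced subgraphs that a large prime graph cannot avoid. Here a module is a set of vertices that all have the same neighbors outside the set, and a graph is prime if its only module with two or more vertices is the whole vertex set. Prime graphs are the building blocks of modular decomposition, and the theorem has been used in a decision procedure for hereditary classes \cite{BCJO} and in a parameterized algorithm for cograph deletion \cite{LS}. Malliaris and Terry \cite{MT} reproved it with ideas from stability theory, improved the bound, and established a version for infinite graphs.

This paper gives a shorter proof with a smaller bound. Remove one vertex from a prime graph. What is left is not a module, so some outside vertex splits it into neighbors and non-neighbors. Keep the larger part, discard the other, and repeat. Every splitting vertex after the first was itself discarded at an earlier step, and we call the vertex that made that earlier split its parent. This defines a tree. A long branch of the tree is a long chain, which is one of the outcomes of the theorem. A vertex with many children gives a configuration to which Ramsey's theorem applies directly. Seven of the eight colors produce a graph on the list, and the eighth is settled by the pigeonhole principle. In particular, an induced matching arrives together with the vertex that turns it into a subdivided star. This removes the longest step of the earlier proofs, an induction on chain length with a new application of Ramsey's theorem at each level.

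Several ingredients come from earlier work. Chains, and the two facts about them in Lemma \ref{chains}, are from \cite{CKOS}. Repeated halving is used in \cite[Proposition 3.1]{CKOS}, inside an independent set, and our treatment of the eighth color adapts \cite[Proposition 5.1]{CKOS}. Refining a partition from a single vertex is a standard tool in algorithms for modular decomposition \cite{EGMS,HP}. Brignall, Huczynska, and Vatter \cite{BHV} use a related dichotomy for simple permutations, in which either a pin sequence is long or many pin sequences converge at one point. What we add is the halving of the whole vertex set together with the parent relation on the splitting vertices.

The bound obtained is $2^{2^{O(n^2\log n)}}$, where $n$ is the size parameter of the subgraph sought, and it is smaller than the bound of \cite{MT} for every $n\geq 3$. We also show that no bound below $2^{2^{n/25}}$ is possible for large $n$. The last section derives the infinite theorem of \cite{MT} from the same construction.

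\tableofcontents

\section{Definitions and notation}

Our terminology follows \cite{CKOS,MT}. Graphs are simple and may be infinite, and $\overline G$ is the complement of $G$. We say $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$. A vertex $v\notin X$ is \emph{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. Thus $X$ is a \emph{module} when no outside vertex is mixed on it, and $G$ is \emph{prime} when $V(G)$ is the only module with at least two vertices. A vertex $v\notin X\cup Y$ \emph{separates} $X$ from $Y$ if it is adjacent to every vertex of one of these sets and to no vertex of the other. We omit braces around singletons.

We need the following configurations. All but the last are built on vertices $a_1,\dots,a_n,b_1,\dots,b_n$, and we write $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$.
\begin{itemize}
\item Suppose $a_ib_j$ is an edge exactly when $i=j$. If $A$ is independent and $B$ is complete, the graph is the \emph{thin spider} with $n$ legs. If both are complete, it is $L(K_{2,n})$, the line graph of $K_{2,n}$. If both are independent, adding a vertex with neighborhood $A$ gives $K^{(1)}_{1,n}$, the $1$-subdivision of $K_{1,n}$.
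\item Suppose $a_ib_j$ is an edge exactly when $i\leq j$. If $A$ and $B$ are independent, the graph is the \emph{bipartite half-graph} $H_n$. If $A$ is independent and $B$ is complete, it is the \emph{half split graph} $H'_n$.
\item Adding to $H'_n$ a vertex with neighborhood $A$ gives $H'_{n,I}$. Adding instead a vertex with neighborhood $\{a_1\}$ gives $H^*_n$.
\item A \emph{chain} of length $t\geq2$ is a sequence of distinct vertices $v_0,\dots,v_t$ in which $v_k$ separates $v_{k-1}$ from $\{v_0,\dots,v_{k-2}\}$ for $2\leq k\leq t$. Equivalently, $v_{k-1}$ is the only neighbor or the only non-neighbor of $v_k$ among the earlier terms.
\end{itemize}
Modules, separation and chains are the same in $G$ and in $\overline G$. Any three or more consecutive terms of a chain form a chain, so a graph with no chain of length $n+1$ has no longer one.

The Ramsey number $R(n_1,\dots,n_c)$ is the least $m$ such that, however the pairs from an $m$-element set are colored with $1,\dots,c$, there are a color $i$ and an $n_i$-element subset all of whose pairs have color $i$.

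\section{The main theorem and its earlier proofs}\label{earlier}

\begin{theorem}[Theorem 1.2 of \cite{CKOS}]\label{main}
For each $n\geq3$ there is an integer $N$ such that, whenever $G$ is a prime graph with at least $N$ vertices, $G$ or $\overline G$ contains one of the following:
\begin{enumerate}[(1)]
\item $K^{(1)}_{1,n}$;
\item $L(K_{2,n})$;
\item the thin spider with $n$ legs;
\item $H_n$;
\item $H'_{n,I}$;
\item $H^*_n$;
\item a prime graph induced by a chain of length $n$.
\end{enumerate}
\end{theorem}

We recall the earlier arguments for comparison only. The proof in \cite{CKOS} uses Ramsey's theorem to find a large independent set, and again to obtain a listed graph, a large induced matching, or a large half split graph. The matching is handled by an induction on chain length, with a ten-color Ramsey argument at each level. The half split graph is handled separately. The finitary proof in \cite{MT} retains these steps and improves the first with type trees, following \cite{MS}. The infinitary proof in \cite{MT} uses indiscernible sequences and compactness, and also retains the induction and the half split step. To state the bounds, put
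\begin{gather*}
g=4^{n-2}(n+1)+2(n-2)+1,\qquad h_2=n,\qquad h_i=(n-1)R(n,n,n,n,n,n,n,g,g,h_{i-1})+1,\\
M=2^{R(n+h_n,\,2n-1,\,n+g,\,n+g-1)+1},\qquad q=R(h_n,n,n,g).
\end{gather*}
Then \cite{CKOS} gives $N=R(M,M)$, and \cite[Section 5]{MT} gives $N=q(5M)^{q+1}$.

We will use two facts about chains from \cite[Proposition 2.1 and Corollary 2.3]{CKOS}. We include proofs; the second is shorter than the original because it does not classify the prime chains.

\begin{lemma}\label{chains}\leavevmode
\begin{enumerate}[(a)]
\item If $v_0,v_1,w$ are distinct vertices of a prime graph, there is a chain $v_0,v_1,\dots,v_t=w$.
\item For $n\geq3$, every chain of length $n+1$ includes a chain of length $n$ that induces a prime graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the vertices other than $v_0$, draw an arc from $u$ to $u'$ when $u'$ separates $u$ from $v_0$. The vertices reachable from $v_1$, together with $v_0$, form a module, so $w$ is reachable. Let $v_1,\dots,v_t=w$ be a shortest directed path. For $k\geq 2$, the vertex $v_k$ separates $v_{k-1}$ from $v_0$, and by minimality it separates none of $v_1,\dots,v_{k-2}$ from $v_0$. So $v_0,\dots,v_t$ is a chain.

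(b) Let the chain be $v_0,\dots,v_t$, where $t=n+1\geq4$. By complementing, and by exchanging $v_0$ with $v_1$, we may assume that $v_{t-1}$ is the only neighbor of $v_t$ in the chain and that $v_1v_2$ is an edge. Let $X$ be a module of the graph induced by $v_1,\dots,v_t$, with $|X|\geq2$. If $v_i,v_j\in X$ and $i<j<t$, then $v_{j+1}$ separates them and so lies in $X$. Hence $v_t\in X$, and it suffices to show that $v_1,v_2\in X$.

None of $v_1,\dots,v_{t-2}$ is adjacent to $v_t$, so any of them with a neighbor in $X$ lies in $X$. Let $v_i$ be the first term in $X$, so $i\leq t-1$. If $i\geq3$, then one of $v_{i-1},v_{i-2}$ is adjacent to $v_i$ and therefore lies in $X$, a contradiction. So $X$ contains one of the adjacent vertices $v_1,v_2$, and hence both.
\end{proof}

\section{Tree lemma}

The next lemma is the main step of the proof.

\begin{lemma}\label{tree}
Let $n\geq3$ and $r\geq2$. Suppose $G$ is a prime graph with at least $2^{r^{n-2}}+2$ vertices and no chain of length $n+1$. Then there are distinct vertices $z,x_1,\dots,x_r,y_1,\dots,y_r$ such that
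\begin{enumerate}[(i)]
\item $z$ separates $\{x_1,\dots,x_r\}$ from $\{y_1,\dots,y_r\}$, and
\item $y_i$ separates $x_i$ from $x_j$ whenever $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=r^{n-2}$, and let $X_0$ consist of all vertices but one. For $i=0,\dots,m$ in turn, suppose we have $X_i\subseteq X_0$ with $|X_i|>2^{m-i}$. Since $G$ is prime, some $y_i\notin X_i$ is mixed on $X_i$. It splits $X_i$ into two nonempty parts, its neighbors and its non-neighbors. Let $X_{i+1}$ be the larger part (either, in case of a tie), let $D_i$ be the other, and choose $x_i\in D_i$. Then $|X_{i+1}|>2^{m-i-1}$, and
\begin{equation}\label{split}
y_i\text{ separates }D_i\text{ from }X_{i+1}.
\end{equation}

The $y_i$ are distinct, because $y_i$ is not mixed on $X_j$ for $j>i$. The only vertex outside $X_0$ is $y_0$. So for $i\geq1$ the vertex $y_i$ lies in $X_0\setminus X_i$, and hence in $D_p$ for exactly one $p<i$. Call $p$ the \emph{parent} of $i$. This makes $\{0,\dots,m\}$ a tree with root $0$.

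Let $0=i_0<i_1<\dots<i_k$ be a path from the root, choose $w\in X_{i_k+1}$, and consider the sequence
\[
w,\ x_{i_k},\ y_{i_k},\ y_{i_{k-1}},\ \dots,\ y_{i_0}.
\]
Its terms lie, in order, in the disjoint sets $X_{i_k+1},D_{i_k},D_{i_{k-1}},\dots,D_{i_0},\{y_0\}$. Thus the term just before $y_{i_s}$ lies in $D_{i_s}$, and all earlier terms lie in $X_{i_s+1}$. By \eqref{split} the sequence is a chain. Its length is $k+2$, so $k\leq n-2$.

If every node had fewer than $r$ children, the tree would have at most $\sum_{k=0}^{n-2}(r-1)^k\leq r^{n-2}=m$ nodes. It has $m+1$, so some node $p$ has at least $r$ children. Put $z=y_p$. Every child $i$ of $p$ has $y_i\in D_p$ and $x_i\in D_i\subseteq X_{p+1}$, and children $i<j$ have $x_j\in X_{i+1}$. So the vertices $x_i,y_i$ belonging to $r$ children of $p$ are distinct, and by \eqref{split} they satisfy (i) and (ii) once renumbered in increasing order.
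\end{proof}

\section{Finitary proof using Lemma \ref{tree}}

We first deal with half split graphs. The three cases that end the following proof are those of \cite[Proposition 5.1]{CKOS}. The pigeonhole step is different, and lowers the height required from exponential to quadratic.

\begin{proposition}\label{halfsplit}
Let $n\geq3$ and $\ell=3n(n-1)$. A prime graph $G$ that contains $H'_\ell$ and has no chain of length $n+1$ contains $H'_{n,I}$, $H^*_n$ or $\overline{H^*_n}$.
\end{proposition}

\begin{proof}
Label the copy of $H'_\ell$ as in the definition. By Lemma \ref{chains}(a) there is a chain $v_0,\dots,v_t$ with $v_0=a_1$, $v_1=b_1$ and $v_t=b_\ell$, and necessarily $t\leq n$. For at least $\ell-n>3(n-1)^2$ indices $i$, neither $a_i$ nor $b_i$ is on the chain. For each such $i$, take the first $v_k$ that fails to be both adjacent to $b_i$ and non-adjacent to $a_i$. The vertex $v_t$ fails, while $v_0$ and $v_1$ do not, so $2\leq k\leq n$. There are three possibilities for the adjacency of $v_k$ to $a_i$ and $b_i$. Hence some $n$ indices share both the value of $k$ and this adjacency.

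Renumber these indices $1,\dots,n$ in increasing order, and put $A=\{a_1,\dots,a_n\}$, $B=\{b_1,\dots,b_n\}$ and $w=v_k$. Each of $v_{k-2},v_{k-1}$ is adjacent to all of $B$ and to none of $A$. One of them, $u$, is adjacent to $w$, and the other, $u'$, is not. The set of neighbors of $w$ in $A\cup B$ is $A$, $\emptyset$ or $A\cup B$.
\begin{itemize}
\item If it is $A$, then $A\cup B\cup\{w\}$ induces $H'_{n,I}$.
\item If it is $\emptyset$, then $u,a_2,\dots,a_n$ and $b_1,\dots,b_n$ form $H'_n$, and $u$ is the only neighbor of $w$ among them. This gives $H^*_n$.
\item If it is $A\cup B$, then in $\overline G$ the vertices $u',b_1,\dots,b_{n-1}$ and $a_1,\dots,a_n$ form $H'_n$, and $u'$ is the only neighbor of $w$ among them. This gives $H^*_n$ in $\overline G$.\qedhere
\end{itemize}
\end{proof}

We can now prove Theorem \ref{main}, with an explicit bound.

\begin{theorem}\label{bound}
Let $n\geq3$ and $r=2R\bigl(n,n,n,n,n,n,n+1,3n(n-1)\bigr)$. Then Theorem \ref{main} holds with
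\[
N=2^{r^{n-2}}+2.
\]
\end{theorem}

\begin{proof}
Let $G$ be prime with at least $N$ vertices. By Lemma \ref{chains}(b), we may assume that $G$ has no chain of length $n+1$. Take $z,x_i,y_i$ from Lemma \ref{tree}. Keeping $r/2$ of the indices, and complementing if necessary, we may assume that every $x_iy_i$ is an edge. By (ii), $x_iy_j$ is then a non-edge whenever $i>j$. By (i), $z$ is adjacent to every vertex in one of the two families $(x_i)$, $(y_i)$ and to no vertex in the other. Call the former family $P$ and the latter $Q$.

Give each pair $i<j$ one of eight colors, recording which of $x_ix_j$, $y_iy_j$ and $x_iy_j$ are edges. Restrict to a monochromatic set of $s$ indices. Each of $P,Q$ is now complete or independent, and $x_iy_j$ is an edge either exactly when $i=j$ or exactly when $i\leq j$. In the second case, reversing the order of the indices exchanges the roles of the two families, so either may serve as $a_1,\dots,a_s$. The table shows what $P\cup Q\cup\{z\}$ contains for each color.
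\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|ll}
P&Q&\text{edge iff }i=j&\text{edge iff }i\leq j\\ \hline
\text{independent}&\text{independent}&K^{(1)}_{1,s}\ (\text{using }z)&H_s\\
\text{independent}&\text{complete}&\text{thin spider with $s$ legs}&H'_{s,I}\ (\text{using }z)\\
\text{complete}&\text{independent}&\text{thin spider with $s$ legs}&H'_s\\
\text{complete}&\text{complete}&L(K_{2,s})&\overline{H_{s-1}}
\end{array}
\]
For the entry $\overline{H_{s-1}}$, use $y_1,\dots,y_{s-1}$ and $x_2,\dots,x_s$. The other entries are the definitions.

By the choice of $r$, there is a monochromatic set with $s=3n(n-1)$ if its color gives $H'_s$, with $s=n+1$ if its color gives $\overline{H_{s-1}}$, and with $s=n$ otherwise. In the first case Proposition \ref{halfsplit} finishes the proof. In the other seven cases the table already gives a listed graph or its complement.
\end{proof}

This completes the proof of the main theorem. The rest of the section concerns the size of $N$.

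\begin{remark}
The standard estimate $R(k_1+1,\dots,k_c+1)\leq(k_1+\dots+k_c)!/(k_1!\cdots k_c!)$ of \cite{GG} gives $r\leq2(4n^2)^{7n-6}$, and so
\[
N\leq 2^{(2n)^{14n^2}}.
\]
Both bounds quoted in Section \ref{earlier} are at least $M$, and $M\geq2^{R(g,g)}\geq 2^{2^{g/2}}$ by \cite{Erdos}. This is triply exponential in $n$.

In fact $N<M$ for every $n\geq3$. Taking $s-1$ copies of a coloring, and using a new color between the copies, shows that $R(n_1,\dots,n_c,s)-1\geq(s-1)(R(n_1,\dots,n_c)-1)$. Since $g\geq3n(n-1)\geq n+1$, two applications give
\[
h_i-1\geq(n-1)^2(r/2-1)(h_{i-1}-1)\geq r(h_{i-1}-1).
\]
Hence $h_n>r^{n-2}$, and $M\geq2^{h_n+1}>N$.
\end{remark}

\begin{proposition}
For large $n$, any $N$ for which Theorem \ref{main} holds satisfies $N\geq2^{2^{n/25}}$.
\end{proposition}

\begin{proof}
Let $s=\lfloor(n-1)/12\rfloor\geq3$. By \cite{Erdos}, there is a graph $F$ on $k=\lfloor2^{s/2}\rfloor$ vertices with no complete or independent set of size $s$. Form $G$ by adding an independent set of new vertices $x_S$, one for each nonempty $S\subseteq V(F)$, where $x_S$ has neighborhood $S$. Then $G$ has more than $2^k$ vertices, and $k\geq 2^{n/25}$ for large $n$.

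To see that $G$ is prime, let $X$ be a module with $|X|\geq2$. Two new vertices are separated by a vertex of $F$, and two vertices of $F$ by a new vertex, so $X$ contains vertices of both kinds. As the new vertices are independent, $u\in X\cap V(F)$ forces $x_S\in X$ for all $S\ni u$. Any other $u'\in V(F)$ separates $x_{\{u\}}$ from $x_{\{u,u'\}}$. So $V(F)\subseteq X$, and then $X=V(G)$.

Let $H$ be a listed graph or the complement of one. Then $H$ has at least $(n-1)/3$ disjoint edges, and $V(H)$ is a union of four sets, each complete or independent. For (1)--(6), take the edges $a_ib_i$, or $a_{i+1}b_i$ in the complement, and the sets $A$, $B$ and the extra vertex. For a chain, any three consecutive terms include an edge, and the four sets are obtained by sorting the $v_j$ by the parity of $j$ and by adjacency to $v_0$. If $G$ contained $H$, each of the disjoint edges would have an end in $F$. So $F$ would have a complete or independent set of size at least $(n-1)/12$, a contradiction.
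\end{proof}

\section{The infinite case}

The following is the infinite theorem of \cite[Section 6]{MT}. Infinite prime graphs with no infinite complete set were treated earlier by Pouzet and Zaguia \cite{PZ}.

\begin{theorem}
If $G$ is an infinite prime graph, then $G$ or $\overline G$ contains one of the following:
\begin{enumerate}[(1)]
\item $H_n$, $H'_{n,I}$ or $H^*_n$ for arbitrarily large finite $n$;
\item prime graphs induced by chains of arbitrarily large finite length;
\item $K^{(1)}_{1,\omega}$;
\item $L(K_{2,\omega})$;
\item the thin spider with $\omega$ legs.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) fails, then by Lemma \ref{chains}(b) the lengths of chains in $G$ are bounded. Carry out the construction of Lemma \ref{tree} for all $i<\omega$, always choosing $X_{i+1}$ infinite. The tree is infinite and has bounded depth, so some node has infinitely many children. This gives $z$ and infinite families $(x_i)$, $(y_i)$ satisfying (i) and (ii).

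Passing to an infinite subfamily and complementing if necessary, assume that every $x_iy_i$ is an edge. Color pairs as in Theorem \ref{bound}, and take an infinite monochromatic set. The colors in the left column of the table give (3), (4) or (5). A color in the right column gives its entry for every finite $s$. This is (1), unless the entry is $H'_s$. In that case Proposition \ref{halfsplit}, whose proof does not require $G$ to be finite, applies for all large $n$ and again gives (1).
\end{proof}

\end{document}
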